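\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\cCexp}{\mathscr{C}^{\mathrm{exp}}}
\newcommand{\VF}{\mathrm{VF}}
\newcommand{\RF}{\mathrm{RF}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\Smo}{\mathrm{Smo}}
\newcommand{\ac}{\overline{\mathrm{ac}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Wave front sets and zero loci]{Wave front sets and zero loci over non-archimedean local fields: a short proof}
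\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers, Halupczok, Loeser and Raibaut proved that the wave front set of a distribution of $\cCexp$-class is the complement of the zero locus of a $\cCexp$-function, uniformly in families and in the local field. We give a short proof of their theorem in the same generality. From the theory of $\cCexp$-functions we take only quantifier elimination and stability under integration. The analytic part of the argument is a Fourier expansion on a finite group, and the logical part comes down to running a linear recurrence backwards.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The wave front set of a distribution records where, and in which directions, the distribution fails to be smooth. Its definition involves several nested quantifiers, so it is not obvious that a distribution given by formulas has a wave front set given by formulas. Over non-archimedean local fields this is a theorem of Cluckers, Halupczok, Loeser and Raibaut \cite[Theorem 3.4.1]{CHLR}. The purpose of this note is to prove it with fewer tools.

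\subsection{}
Heifetz \cite{Hei} carried H\"ormander's notion over to $p$-adic fields. To a distribution $u$ and an open subgroup $\Lambda$ of finite index in the multiplicative group he attached a wave front set $\WF_\Lambda(u)$. In \cite{CHLR}, $u$ is said to be of $\cCexp$-class if its values on balls form a function of motivic exponential class in the sense of \cite{CH}. The theorem, restated below as Theorem \ref{main}, says that $\WF_\Lambda(u)$ is then the set where some $\cCexp$-function does not vanish. One function serves for a whole family of distributions on strict $C^1$ manifolds, and for all local fields of characteristic zero or of large characteristic. Aizenbud and Cluckers \cite{AC} later proved a partial converse, and showed that these distributions are WF-holonomic.

\medskip

The proof in \cite{CHLR}, which is the only one we know of, is the last link of a long chain. Besides stability under integration, it uses two closure theorems for zero loci: one for universal quantifiers \cite[Proposition 1.3.1]{CGH18}, and one for the quantifier ``for all sufficiently large'' \cite[Proposition 1.4.1]{CGH18}. The second rests on a reparameterization and a partition into cells, uniform in the field. From these, definable radii of local constancy are obtained, and then a formula for evaluating distributions on families of test functions. Manifolds are handled with their canonical measures, with charts obtained from the Jacobian property, and with a stationary phase formula for changing charts.

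\medskip

We replace this chain by four short arguments. The first two, in Section \ref{sec:fixed}, concern a fixed field.
\begin{itemize}
\item A distribution on $X\subset F^n$ is recovered from its values on balls by an integral over the ambient space (Proposition \ref{recover}). No measure on $X$ is needed.
\item Smoothness can be tested with one cutoff and with the linear forms of the ambient space (Proposition \ref{criterion}). A finite Fourier expansion takes the place of stationary phase, and no definable charts are needed.
\end{itemize}
The other two, in Section \ref{sec:uniform}, are direct proofs of the closure theorems.
\begin{itemize}
\item A $\cCexp$-function of an integer variable eventually satisfies a linear recurrence of bounded order along arithmetic progressions (Proposition \ref{eventual}). We check this one field and one parameter at a time. Uniformity is then automatic, because the least period is definable.
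\item Universal quantifiers reduce to the previous item, by integrating the square of the absolute value (Proposition \ref{forall}).
\end{itemize}
The two results on $\cCexp$-functions that we quote, Theorems \ref{QE} and \ref{integration}, also underlie the original proof. Neither says anything about zero loci or distributions, and we need the second only for finite sums and for locally constant functions on balls. No result of \cite{CHLR} is used.

\subsection{}
The statements of Propositions \ref{eventual} and \ref{forall} are due to Cluckers, Gordon and Halupczok \cite{CGH14,CGH18}; see also \cite[Theorem 4.4.2]{CH}. The use of exponential polynomials and of sums of squares comes from those papers, the former going back to Denef \cite{Denef}. What we have not seen before is the use of a definable period, and the deduction of the second proposition from the first. That one cutoff is enough is the analogue of \cite[Lemma 8.1.1]{Hor}; compare \cite[Appendix A]{LP} for $p$-adic vector spaces. Testing against non-linear phases is an idea found in \cite[Proposition 1.3.2]{Dui} and \cite{Hei}. Definable tubular neighborhoods, similar to our maps $\pi_s$, are used for another purpose in \cite{AC}.

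\section{Wave front sets over a fixed local field}\label{sec:fixed}

Fix a non-archimedean local field $F$, with valuation ring $\cO$, maximal ideal $\cM$ and residue field of cardinality $q$. Fix an additive character $\psi$ which is trivial on $\cM$ and not on $\cO$. We put $|t|=q^{-\ord t}$, and give $F^n$ the maximum norm, the pairing $(x|\eta)=\sum x_i\eta_i$, and the Haar measure for which $\cO^n$ has volume $1$. We write $B_r(x)$ for the ball $\{z : |z-x|\le q^{-r}\}$, of valuative radius $r$, and $B_r$ for $B_r(0)$. The phrase ``for $s\gg0$'' means for all $s$ above a bound that may depend on everything fixed earlier.

\subsection{Manifolds and distributions}\label{sec:manifolds}
A map $g$ from an open subset of $F^d$ to $F^m$ is \emph{strict $C^1$} if at each point $a$ there is a linear map $Dg(a)$ with
\[
|g(t)-g(t')-Dg(a)(t-t')|=o(|t-t'|)\qquad\text{as }(t,t')\to(a,a).
\]
The inverse function theorem holds for such maps \cite{Glo}, and submanifolds and charts are defined from them in the usual way. Throughout this section, $X\subset F^n$ is a nonempty strict $C^1$ submanifold of dimension $d$.

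For $I\subset\{1,\dots,n\}$ let $p_I:F^n\to F^I$ be the projection. Call a ball $B$ \emph{flat} if, for some $I$ with $d$ elements, $X\cap B$ is the graph of a $1$-Lipschitz strict $C^1$ map defined on $p_I(B)$. Small balls around a point $x\in X$ are flat. Indeed, choose $I$ so that the corresponding minor of a basis of $T_xX$ has maximal norm. Near $x$, the set $X$ is a graph over $F^I$ by the inverse function theorem. The derivative at $p_I(x)$ has entries in $\cO$ by Cramer's rule, so the map is $1$-Lipschitz nearby. Conversely, a nonempty set covered by flat balls is clearly a strict $C^1$ submanifold.

Let $\cS(X)$ be the space of locally constant, compactly supported functions $X\to\CC$. It is spanned by the functions $\one_{X\cap B}$, where $B$ is a ball and $X\cap B$ is compact. A \emph{distribution} is a linear form $u$ on $\cS(X)$. Its \emph{$B$-function} is the function on $X\times\ZZ$ whose value at $(x,r)$ is $u(\one_{X\cap B_r(x)})$ if $X\cap B_r(x)$ is compact, and $0$ otherwise.

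\subsection{Recovering a distribution from its $B$-function}\label{sec:recover}
Order the subsets of $\{1,\dots,n\}$ once and for all. For $z\in F^n$ and $s\in\ZZ$, take the first $I$ for which there is exactly one $w\in X\cap B_s(z)$ with $p_I(w)=p_I(z)$, and put $\pi_s(z)=w$. If there is no such $I$, leave $\pi_s(z)$ undefined. For any function $E:X\times\ZZ\to\CC$, put
\begin{equation}\label{J}
J(x,r,\eta,s)=q^{ns}\int_{B_r(x)}E(\pi_s(z),s)\,\psi\big((z|\eta)\big)\,|dz|
\end{equation}
when the integral exists, the integrand being $0$ where $\pi_s$ is undefined.

\begin{prop}\label{recover}
The function $E$ is the $B$-function of a distribution $u$ if and only if the following hold for all $x\in X$ and $r\in\ZZ$.
\begin{enumerate}
\item $E(x',r)=E(x,r)$ for all $x'\in X\cap B_r(x)$.
\item If $X\cap B_r(x)$ is not compact, then $E(x,r)=0$.
\item If $X\cap B_r(x)$ is compact, then $E(x,r)=J(x,r,0,s)$ for $s\gg0$.
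\end{enumerate}
Moreover, let $X\cap B_r(x)$ be compact and $\eta\in F^n$. Under \textup{(1)} alone, the integrand in \eqref{J} is locally constant for $s\gg0$. Under \textup{(1)--(3)},
\begin{equation}\label{eval}
u\big(\one_{X\cap B_r(x)}\,\psi((\cdot\,|\eta))\big)=J(x,r,\eta,s)\qquad\text{for }s\gg0.
\end{equation}
\end{prop}

\begin{proof}
Conditions (1) and (2) are clearly necessary, so assume them; the next two paragraphs use only (1). Let $B=B_r(x)$, with $X\cap B$ compact. Cover $X\cap B$ by finitely many flat balls, and let $s$ exceed $r$ and their valuative radii.

If $z\in B$ and $B_s(z)$ contains a point $w$ of $X$, then $\pi_s(z)$ is defined. Indeed, $B_s(z)$ lies in one of the flat balls. The graph there has exactly one point above $p_I(z)$, and by the Lipschitz condition this point lies in $B_s(w)=B_s(z)$.

Let $R_s\subset X$ contain one point from each ball of valuative radius $s$ that meets $X$, and consider the distribution
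\[
u_s(\varphi)=\sum_{w\in R_s}E(w,s)\varphi(w).
\]
Take also $s\ge1-\ord\eta$. By (1), the integrand in \eqref{J} equals $E(w,s)\psi((w|\eta))$ on $B_s(w)$ for each $w\in R_s\cap B$, and it vanishes on the rest of $B$. So it is locally constant, and
\begin{equation}\label{Jus}
J(x,r,\eta,s)=u_s\big(\one_{X\cap B}\,\psi((\cdot\,|\eta))\big)\qquad\text{for }s\gg0.
\end{equation}

Suppose that $E$ is the $B$-function of $u$. Each $\varphi\in\cS(X)$ equals $\sum_{w\in R_s}\varphi(w)\one_{X\cap B_s(w)}$ for $s\gg0$, and then $u_s(\varphi)=u(\varphi)$. So \eqref{Jus} gives \eqref{eval} and (3). Conversely, if (3) holds, then \eqref{Jus} shows that $u_s(\one_{X\cap B})=E(x,r)$ for $s\gg0$. These functions span $\cS(X)$, so $u=\lim u_s$ exists and has $B$-function $E$.
\end{proof}

\subsection{A criterion for micro-local smoothness}\label{sec:criterion}
Fix a distribution $u$ on $X$, a point $x_0\in X$, and an open subgroup $\Lambda\subset F^\times$ of finite index. For a strict $C^1$ map $g$ from a neighborhood of $x_0$ in $X$ to $F^m$, and for $\zeta_0\in F^m$, consider the following property.

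\medskip
\noindent $S(g,\zeta_0)$: there are open neighborhoods $U_0$ of $x_0$ and $V_0$ of $\zeta_0$ such that, for each $\varphi\in\cS(U_0)$ and all $\lambda\in\Lambda$ of large enough norm,
\[
u\big(\varphi\,\psi(\lambda(g|\zeta))\big)=0\qquad\text{for all }\zeta\in V_0.
\]

\noindent When $g$ is a chart, the left hand side is the Fourier transform of $\varphi u$, computed in that chart, at $\lambda\zeta$. By definition \cite[2.8.1 and 2.8.6]{CHLR}, $u$ is \emph{$\Lambda$-smooth} at a nonzero covector in $T^*_{x_0}X$ if $S(g,\zeta_0)$ holds for some chart $g$, where $\zeta_0$ is such that the covector equals ${}^tDg(x_0)\zeta_0$. The nonzero covectors at which $u$ is not $\Lambda$-smooth form $\WF_\Lambda(u)$.

\begin{lem}[Change of phase]\label{phase}
Let $c$ be a chart at $x_0$ or the inclusion $X\subset F^n$, and let $U$ be a compact open neighborhood of $x_0$ in its domain. Suppose given $\eta_0$ and $k\in\ZZ$ such that, for all $\lambda\in\Lambda$ of large enough norm,
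\[
u\big(\one_U\,\psi(\lambda(c|\eta))\big)=0\qquad\text{for all }\eta\in B_k(\eta_0).
\]
Then $S(g,\zeta_0)$ holds whenever ${}^tDg(x_0)\zeta_0={}^tDc(x_0)\eta_0$.
\end{lem}

\begin{proof}
Put $b_\zeta=(g|\zeta)-(c|\eta_0)$, and let $t$ be a chart at $x_0$. Strict differentiability gives three facts near $x_0$. The map $g$ is Lipschitz in $t$. The map $t$ is Lipschitz in $c$, since $Dc(x_0)$ is injective. And $b_{\zeta_0}$ has arbitrarily small Lipschitz constant in $t$, since its differential at $x_0$ is zero. As $b_\zeta=b_{\zeta_0}+(g|\zeta-\zeta_0)$, there are open neighborhoods $U_0\subset U$ of $x_0$ and $V_0$ of $\zeta_0$ such that
\begin{equation}\label{lip}
|b_\zeta(x)-b_\zeta(x')|\le q^{-k}|c(x)-c(x')|\qquad(x,x'\in U_0,\ \zeta\in V_0).
\end{equation}

Let $\varphi\in\cS(U_0)$, and put $a=1-k-\ord\lambda$. The map $c$ is a homeomorphism from the compact set $U$ onto its image. Hence, once $|\lambda|$ is large, the value of $\varphi$ at $x\in U$ depends only on $c(x)$ modulo $B_a$. By \eqref{lip}, the same is then true of $\varphi\,\psi(\lambda b_\zeta)$, for every $\zeta\in V_0$.

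Modulo $B_a$, the set $c(U)$ lies in a finite group, whose characters are given by $\psi((\cdot\,|\theta))$ with $\theta\in B_{1-a}=\lambda B_k$. Expand $\varphi\,\psi(\lambda b_\zeta)$ in these characters and multiply by $\psi(\lambda(c|\eta_0))$. This writes $\varphi\,\psi(\lambda(g|\zeta))$ as a finite linear combination of functions $\one_U\psi(\lambda(c|\eta))$ with $\eta\in B_k(\eta_0)$. For $\lambda\in\Lambda$ of large norm, $u$ vanishes on all of them.
\end{proof}

A vector $\xi\in F^n$ defines a covector at $x_0$, by restricting $(\cdot\,|\xi)$ to $T_{x_0}X$, and every covector arises in this way. We denote this covector by $(x_0,\xi)$.

\begin{prop}\label{criterion}
Suppose that the covector $(x_0,\xi)$ is nonzero. Then $u$ is $\Lambda$-smooth at $(x_0,\xi)$ if and only if the following holds for $r\gg0$. For all $\lambda\in\Lambda$ of large enough norm,
\begin{equation}\label{test}
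u\big(\one_{X\cap B_r(x_0)}\,\psi((\cdot\,|\lambda\zeta))\big)=0\qquad\text{for all }\zeta\in B_r(\xi).
\end{equation}
\end{prop}

\begin{proof}
If $u$ is $\Lambda$-smooth at $(x_0,\xi)$, then the hypothesis of Lemma \ref{phase} holds for some chart $c$. Taking for $g$ the inclusion and $\zeta_0=\xi$, we get the stated condition for $r\gg0$. Conversely, that condition for one large $r$ is the hypothesis of the lemma for the inclusion, and we may take for $g$ any chart.
\end{proof}

In particular, $\Lambda$-smoothness does not depend on the choice of chart.

\section{Zero loci and distributions of $\cCexp$-class}\label{sec:uniform}

\subsection{Functions of $\cCexp$-class}
We now let the field vary, with the conventions of \cite[Section 1.2]{CGH18}. Formulas are in the generalized Denef-Pas language. Its sorts are the field $\VF$, the value group $\ZZ$ and the residue rings $\RF_n=\cO/n\cM$. Its symbols are the ring operations, those of the ordered group $\ZZ$, the valuation, and the angular components $\ac_n:\VF\to\RF_n$ given by a uniformizer. A statement holds for $F\in\Loc'_{\gg1}$ if there is $M$ such that it holds for every local field of characteristic $0$ or at least $M$, every uniformizer, and every $\psi$ as in Section \ref{sec:fixed}. All statements below are meant in this sense. A \emph{definable} set or function is given by one formula for all these fields.

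For a definable set $A$, the ring $\cCexp(A)$ consists of the functions
\begin{equation}\label{form}
f(a)=\sum_{i=1}^N c_i(q)\,q^{\beta_{i0}(a)}\beta_{i1}(a)\cdots\beta_{i\ell}(a)\sum_{z\in Z_{i,a}}\psi\Big(h_i(a,z)+\frac{e_i(a,z)}{n_i}\Big).
\end{equation}
Here $c_i(q)\in\ZZ[q^{\pm1},(1-q^{-j})^{-1}:j\ge1]$, and $Z_{i,a}$ is the fiber of a definable subset $Z_i$ of the product of $A$ with some residue rings. The functions $\beta_{ij}:A\to\ZZ$, $h_i:Z_i\to\VF$ and $e_i:Z_i\to\RF_{n_i}$ are definable, and $e_i/n_i$ is read in $F/\cM$. These rings contain the characteristic functions of definable sets. They are stable under complex conjugation and under composition with definable maps.

The zero set of a $\cCexp$-function is called a \emph{$\cCexp$-locus}, and membership in it is a \emph{$\cCexp$-condition}. Definable conditions are $\cCexp$-conditions. So is the conjunction of $f=0$ and $g=0$, which reads $|f|^2+|g|^2=0$. So is the implication $a\in A'\Rightarrow f(a)=0$ for definable $A'$, which reads $\one_{A'}f=0$.

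Here are the two results that we quote.

\begin{thm}[Quantifier elimination]\label{QE}
Let $\theta$ be a formula, let $F\in\Loc'_{\gg1}$, and assign values to the free residue ring variables of $\theta$. Let $t$ and $r$ be the tuples of the remaining free variables, in $\VF$ and in $\ZZ$. Then $\theta$ is equivalent in $F$ to a finite Boolean combination of conditions $p(t)=0$, conditions $\ac_n(p(t))=c$, and Presburger conditions on $r$ and the $\ord p(t)$. Here $p$ runs over finitely many polynomials with coefficients in $F$.
\end{thm}

This is the elimination theorem of Pas and Basarab \cite{Pas,Bas}, in the form \cite[Theorem 5.1.2]{CH}, read in a single field, where the residue rings are finite. It passes to large positive characteristic by logical compactness. The Boolean combination is allowed to depend on $F$.

\begin{thm}[Stability under integration]\label{integration}
Let $f\in\cCexp(A\times T)$, where $T$ is $\VF^n$ with the Haar measure or $\ZZ$ with the counting measure. There is $g\in\cCexp(A)$ such that $g(a)=\int_Tf(a,\cdot)$ whenever $f(a,\cdot)$ is integrable.
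\end{thm}

This is \cite[Theorem 4.1.1]{CH}; for large positive characteristic see \cite{CGH14} and \cite[Section 1]{CGH18}.

\subsection{Quantifiers and zero loci}
Theorem \ref{QE} has two consequences for sets defined in a fixed $F$ with parameters.
\begin{enumerate}
\item[(a)] Definable subsets of $\ZZ^m$ are Presburger sets. Thus a definable subset of $\ZZ$ is eventually periodic, and a definable function $\ZZ\to\ZZ$ is eventually affine on each class modulo some integer.
\item[(b)] A definable subset of $F$ has finite boundary, since $\ord p$ and $\ac_n(p)$ are locally constant away from the roots of a nonzero polynomial $p$. In particular, it is finite if it is countable.
\end{enumerate}
We apply these facts to finitely many formulas only, so one bound on the characteristic suffices.

Given $f$ as in \eqref{form}, write $a\sim a'$ if for all $i$ we have $Z_{i,a}=Z_{i,a'}$ and, for all $z$ in this set,
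\[
e_i(a,z)=e_i(a',z),\qquad h_i(a,z)-h_i(a',z)\in\cM .
\]
This is a definable equivalence relation. In each field it has countably many classes, because $F/\cM$ is countable. The character sums in \eqref{form} are constant on each class.

\begin{prop}[Eventual vanishing]\label{eventual}
Let $f\in\cCexp(A\times\ZZ)$. The set of $a\in A$ such that $f(a,r)=0$ for $r\gg0$ is a $\cCexp$-locus.
\end{prop}

\begin{proof}
Write $f$ as in \eqref{form}. Call an integer $k\ge1$ a \emph{period} for $a$ if, for all $r\ge k$ and all $\beta$ among the $\beta_{ij}$,
\[
(a,r+k)\sim(a,r)\quad\text{and}\quad\beta(a,r+2k)-2\beta(a,r+k)+\beta(a,r)=0 .
\]
Periods exist. Indeed, fix $F$ and $a$. As $r$ and $z$ vary, the values $h_i(a,r,z)$ form a countable definable subset of $F$, which is finite by (b). So $\sim$ has finitely many classes on $\{a\}\times\ZZ$. Applying (a) to these classes and to the functions $\beta(a,\cdot)$, we see that every sufficiently large and sufficiently divisible $k$ is a period.

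Being a period is a first order condition on $(a,k)$. Hence the least period $k=k(a)$ is a definable function of $a$, uniformly in $F$.

Let $k\le r<2k$. Along the progression $r+jk$, $j\ge0$, the character sums are constant and each $\beta$ is affine in $j$. Therefore
\[
f(a,r+jk)=\sum_{i=1}^NP_i(j)\rho_i^{\,j},
\]
with polynomials $P_i$ of degree at most $\ell$ and nonzero numbers $\rho_i$. This sequence satisfies the linear recurrence with characteristic polynomial $\prod_i(T-\rho_i)^{\ell+1}$, of order $L=N(\ell+1)$. The constant term is nonzero, so the recurrence can be run in both directions. Hence the sequence is eventually zero if and only if its first $L$ terms are zero. The set in question is thus the zero locus of
\[
a\longmapsto\sum_{k(a)\le r<(L+1)k(a)}|f(a,r)|^2 ,
\]
and this function is in $\cCexp(A)$ by Theorem \ref{integration}.
\end{proof}

\begin{prop}[Identical vanishing]\label{forall}
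Let $f\in\cCexp(A\times T)$, where $T$ is $\VF$ or $\ZZ$. The set of $a\in A$ such that $f(a,t)=0$ for all $t\in T$ is a $\cCexp$-locus.
\end{prop}

\begin{proof}
Composing with $\ord$, we may assume that $T=\VF$. Fix $F$ and $a$, and partition $F$ according to the $\sim$-class of $(a,t)$ and the values $\beta_{ij}(a,t)$. There are countably many parts, each definable with parameters, and $f(a,\cdot)$ is constant on each. Let $S_a$ be the set of points that are not interior to their own part. It is definable uniformly in $a$ and $F$. It is countable by (b), and hence finite, again by (b). Outside $S_a$ the function $f(a,\cdot)$ is locally constant.

For $m\in\ZZ$, let $\sigma_m(t)$ be the point of $S_a\cap B_m(t)$ if there is exactly one, and let $\sigma_m(t)=t$ otherwise. This is a definable function of $(a,m,t)$. For $m\gg0$ the points of $S_a$ lie in distinct balls of valuative radius $m$, so that $t\mapsto f(a,\sigma_m(t))$ is locally constant on all of $F$. By Theorem \ref{integration} there is $g\in\cCexp(A\times\ZZ)$ such that, for each $a$,
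\[
g(a,m)=\int_{B_{-m}}|f(a,\sigma_m(t))|^2\,|dt|\qquad\text{for }m\gg0.
\]
The integrand being locally constant, the integral is zero only if the integrand vanishes everywhere on $B_{-m}$. Each $t\in F$ satisfies $t\in B_{-m}$ and $\sigma_m(t)=t$ for $m\gg0$. So $f(a,\cdot)$ is identically zero if and only if $g(a,m)=0$ for $m\gg0$, and Proposition \ref{eventual} applies.
\end{proof}

\subsection{The micro-locally smooth locus}
Let $\Lambda\subset\VF$, $Y$ and $W\subset Y\times\VF^n$ be definable sets, and let $E\in\cCexp(W\times\ZZ)$. For $F\in\Loc'_{\gg1}$, let $\Dis(E,Y)_F$ be the set of $y\in Y_F$ such that $W_{F,y}$ is a strict $C^1$ submanifold of $F^n$ and $E_F(y,\cdot)$ is the $B$-function of a distribution $u_{F,y}$ on it. The family of the $u_{F,y}$ is a \emph{distribution of $\cCexp$-class}.

Let $\Smo(\Lambda,E,Y)_F$ be the set of $(y,x,\xi)\in W_F\times F^n$ such that $y\in\Dis(E,Y)_F$, the set $\Lambda_F$ is an open subgroup of finite index in $F^\times$, and $(x,\xi)$ is a nonzero covector at which $u_{F,y}$ is $\Lambda_F$-smooth.

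\begin{thm}[Cluckers, Halupczok, Loeser, Raibaut]\label{main}
Both $\Dis(E,Y)$ and $\Smo(\Lambda,E,Y)$ are $\cCexp$-loci. In particular, the wave front sets $\WF_{\Lambda_F}(u_{F,y})$ are the complements of the fibers of a single $\cCexp$-locus.
\end{thm}

\begin{proof}
The following conditions are definable.
\begin{itemize}
\item $W_y$ is a strict $C^1$ submanifold: it is nonempty and, for some $d\le n$, covered by flat balls.
\item $W_y\cap B_r(x)$ is compact: it is closed in $F^n$.
\item The covector $(x,\xi)$ is nonzero: $|(x'-x|\xi)|$ is not $o(|x'-x|)$ as $x'\to x$ in $W_y$.
\item $\Lambda$ is an open subgroup of finite index: it is a subgroup of $F^\times$ containing a ball around $1$ and an element of nonzero valuation.
\end{itemize}
We restrict to the $y$ that satisfy the first condition, and apply Section \ref{sec:fixed} to $X=W_y$ and $E(y,\cdot)$.

The point $\pi_s(z)$ is a definable function of $(y,z,s)$, so the integrand in \eqref{J} is of $\cCexp$-class in all its variables. By Theorem \ref{integration}, there is a $\cCexp$-function $G(y,x,r,\eta,s)$ which equals \eqref{J} whenever the integral exists. By Proposition \ref{recover}, the integral does exist for $s\gg0$ when condition (1) of that proposition holds and $W_y\cap B_r(x)$ is compact.

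Hence $y\in\Dis(E,Y)$ if and only if conditions (1)--(3) of Proposition \ref{recover} hold for all $x$ and $r$, with $G$ in place of $J$. This is a $\cCexp$-condition by Propositions \ref{eventual} and \ref{forall}.

Now let $y\in\Dis(E,Y)$, and suppose that the third and fourth conditions above hold. By Proposition \ref{criterion} and \eqref{eval}, $u_y$ is $\Lambda$-smooth at $(x,\xi)$ if and only if
\begin{multline*}
\forall r\gg0\quad\forall m\gg0\quad\forall\lambda\in\Lambda\text{ with }\ord\lambda=-m\\
\forall\zeta\in B_r(\xi)\quad\forall s\gg0:\qquad G(y,x,r,\lambda\zeta,s)=0 .
\end{multline*}
By the same two propositions this is a $\cCexp$-condition. So $\Smo(\Lambda,E,Y)$ is a finite intersection of $\cCexp$-loci, say the zero locus of $g$.

Finally, multiply $g$ by the characteristic function of the set of nonzero covectors. For each $y\in\Dis(E,Y)$, the product is nonzero exactly on the wave front set of $u_y$.
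\end{proof}

\begin{remark}
We have let every $\xi\in F^n$ stand for a covector. In \cite{CHLR}, $T^*W_y$ is instead regarded as a subset of $F^n\times F^n$. For any definable choice of representatives, that form of the theorem follows by intersecting with a definable set.
\end{remark}

\end{document}
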